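\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\R{\mathbb{R}}
\def\e{\varepsilon}

\title[Unbounded Speed on Fluctuating Surfaces]{Unbounded Speed on Fluctuating Surfaces via the Intermediate Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Clarke proved that a closed surface in $\R^3$ whose geodesic flow has a transverse homoclinic orbit can be made to fluctuate periodically so that some geodesics acquire unbounded speed. We give a short proof that uses neither a scattering map nor a shadowing theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $M \subset \R^3$ be a smooth closed surface. We use the Euclidean inner product $\langle \cdot, \cdot \rangle$ to identify $T^*M$ with $TM$, so that geodesics are the orbits of the Hamiltonian $\frac12 \|p\|^2$ and are traversed at constant speed. Now let the surface move through a family of embeddings $G_{\e,t} : M \to \R^3$ that is $2\pi$-periodic in $t$ and $O(\e)$-close to the inclusion in $C^\infty$. The metric induced by $G_{\e,t}$ on $M$ can be written as $g_\e(q,t)(v,v) = \langle A_\e(q,t) v, v \rangle$ with $A_\e$ symmetric. The \emph{geodesic flow of the fluctuating surface} is generated by
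\begin{equation}\label{eq_ham}
H_\e(q,p,t) = \tfrac12 \langle A_\e(q,t)^{-1} p, p \rangle ,
\end{equation}
which equals $\frac12 g_\e(q,t)(\dot q, \dot q)$ along orbits. We write $\phi_{\e,t}$ for the evolution from time $0$ to time $t$. The energy $H_\e$ and the speed $J = \sqrt{2 H_\e}$ now vary along orbits.

\begin{question}
Can an arbitrarily small periodic fluctuation drive the speed of a geodesic to infinity?
\end{question}

Clarke \cite[Theorem 1]{Clarke} showed that it can, provided the static surface has a transverse homoclinic geodesic. The aim of this paper is to give a simpler proof of that theorem, which we state with an explicit fluctuation.

\begin{theorem}\label{theorem_main}
Suppose that the geodesic flow of a $C^\infty$ closed surface $M \subset \R^3$ has a hyperbolic periodic orbit with a transverse homoclinic orbit. Then there are a unit normal field $\nu$, a function $\psi \in C^\infty(M)$ and a number $\e_0 > 0$ with the following property. For $0 < \e \leq \e_0$ the maps
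\begin{equation}\label{eq_embedding}
G_{\e,t}(q) = q + \e \cos t \; \psi(q) \, \nu(q)
\end{equation}
are embeddings, and there are $(q_0,p_0), (q_1,p_1) \in TM$ such that
\begin{equation}\label{eq_diffusive}
\lim_{t \to \infty} H_\e \left( \phi_{\e,t}(q_0,p_0), t \right) = \infty
\end{equation}
and
\begin{equation}\label{eq_oscillatory}
\liminf_{t \to \infty} H_\e \left( \phi_{\e,t}(q_1,p_1), t \right) < \infty, \qquad
\limsup_{t \to \infty} H_\e \left( \phi_{\e,t}(q_1,p_1), t \right) = \infty .
\end{equation}
Both initial speeds $\|p_0\|$, $\|p_1\|$ lie in $(1 - \e, 1 + \e)$.
\end{theorem}

As in \cite{Clarke}, we call the orbit in \eqref{eq_diffusive} \emph{diffusive} and the orbit in \eqref{eq_oscillatory} \emph{oscillatory}. The proof has three steps. In Section \ref{section_unperturbed} we take $\psi$ to be a small bump on the homoclinic geodesic, away from the closed geodesic $\gamma$. In Section \ref{section_perturbation} we check that a particle crossing the bump at a time $t \equiv \pi/2$ (mod $2\pi$) speeds up, and one crossing at $t \equiv -\pi/2$ slows down, by an amount of order $\e$ that is uniform in the speed.

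The main step is in Section \ref{section_trajectories}. Take an orbit that converges to $\gamma$, and displace it slightly in the unstable direction. It then winds many times around $\gamma$ before leaving for the bump. Because the wait is long, a tiny change of speed, given by an explicit formula, makes it reach the bump at exactly the phase we want. The size of the displacement is still free, and the intermediate value theorem provides a size for which the orbit converges to $\gamma$ again afterwards. We are then back where we started, with a higher or lower speed as we please. Repeating this inside nested neighbourhoods proves the theorem.

The proof in \cite{Clarke} follows the geometric approach to \emph{Arnold diffusion}. It constructs a normally hyperbolic cylinder in an extended phase space, and expands its scattering map in Fermi coordinates by means of \cite{DLS08}. It realises the resulting perturbation of the metric by a surface using \cite{ClarkeGeneric}. Finally it verifies a twist condition and a transversality condition in order to apply the shadowing theorem of \cite{GL06}. We keep Clarke's choice of perturbation, namely a normal bump with time factor $\cos t$ at a point of the homoclinic geodesic where the normal curvature is nonzero, but none of these steps. Apart from basic facts about ordinary differential equations, we quote only the Hartman--Grobman and stable manifold theorems for a fixed point of a planar map. They are stated in Appendix \ref{appendix}.

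Several of our ingredients are well known. The nested neighbourhoods are Arnold's obstruction argument \cite{Arnold}; see \cite{GLS} for a general shadowing lemma in the same spirit. Rescaling by the speed, and waiting near a closed geodesic for a favourable phase, are standard in work on Mather's problem of a geodesic flow perturbed by a time-dependent potential \cite{BT,DLS00,GL17}. Our use of the intermediate value theorem can be seen as a one-dimensional case of the method of correctly aligned windows \cite{GL06,GR}. The simplification comes from the way these ideas are combined in Lemma \ref{lemma_step}. The phase is fixed by a formula, so only one scalar equation remains, and no transversality has to be carried from one excursion to the next.

A different route to \emph{Fermi acceleration} in nonautonomous geodesic flows is due to Gelfreich and Turaev \cite{GT}. They treat time as a slow parameter, use a chaotic hyperbolic set of the frozen system, and obtain rates of energy growth. Theorem \ref{theorem_main} asserts no rate, and our argument does not give one.

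\section{Geometry of the Unperturbed Flow}\label{section_unperturbed}

Let $\gamma$ be the hyperbolic closed geodesic, $\ell$ its length, and $\xi : \R \to M$ the transverse homoclinic geodesic, parametrised by arclength. For a unit normal field $\nu$ on $M$ put $\kappa(q,v) = \langle d\nu_q \, v, v \rangle$. The acceleration of a geodesic is normal to $M$, so $\xi'' = -\kappa(\xi,\xi') \, \nu(\xi)$.

\subsection{Choice of the Bump}

\begin{lemma}\label{lemma_bump}
After translating the parameter of $\xi$, we can choose $\nu$ and $\psi \in C^\infty(M)$ so that the support $K$ of $\psi$ misses $\gamma$, and the function
\[
w(s) = \psi(\xi(s)) \, \kappa(\xi(s), \xi'(s))
\]
is nonnegative, vanishes for $|s| \geq \frac12$, and has integral $2$.
\end{lemma}

\begin{proof}
Since $\xi$ is not periodic, it is never tangent to $\gamma$, and it never returns to a point with the same velocity. Nor can it return with the opposite velocity: this would give $\xi(s_1 + r) = \xi(s_2 - r)$ for all $r$, and hence $\xi'(\frac{s_1+s_2}{2}) = 0$. So $\xi$ meets $\gamma$ and itself only transversely, and therefore at only countably many parameter values.

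As $\xi$ is bounded, it is not a straight line, so $\kappa(\xi,\xi') \neq 0$ on some interval. Move the origin of the parameter to a point of this interval outside the countable set above. Choose the sign of $\nu$ and $\rho \in (0, \frac12)$ so that $\kappa(\xi,\xi') > 0$ on $[-\rho,\rho]$. The set $\gamma \cup \{ \xi(s) : |s| \geq \rho \}$ is compact and does not contain $\xi(0)$. Take $\psi \geq 0$ supported in its complement with $\psi(\xi(0)) > 0$, and normalise.
\end{proof}

\subsection{Coordinates Near the Closed Geodesic}

Let $\Sigma$ be a small disc in the unit tangent bundle, transverse to the geodesic flow at a point $z_\gamma$ of the periodic orbit. Near $z_\gamma$ we have the return map $f$ and the return length $\tau$, with $\tau(z_\gamma) = \ell$. By the Hartman--Grobman theorem there are continuous coordinates $(x,y)$ on $\Sigma$, centred at $z_\gamma$, in which
\begin{equation}\label{eq_linear}
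f(x,y) = (\lambda x, \mu y), \qquad |\mu| < 1 < |\lambda| .
\end{equation}
After scaling the coordinates we may assume that \eqref{eq_linear} holds on the square $B = (-1,1)^2$, that $\tau$ is bounded on $B$, and that for each $z \in B$ the closed geodesic arc from $z$ to $f(z)$ misses $K$. The segment
\[
W = \{ (x,y) \in B : x = 0 \}
\]
is the local stable curve of $z_\gamma$, and $\{ y = 0 \}$ is the local unstable curve.

The homoclinic orbit passes through a point $z_- = (a,0) \in B$ at some parameter $s = -L < -1$, and through a point $z_+ \in W$ at some parameter $s = L' > 1$. Following geodesics close to this piece of $\xi$ defines a diffeomorphism $h$ from a neighbourhood of $z_-$ in $\Sigma$ to a neighbourhood of $z_+$. By hypothesis, $h$ carries the unstable curve transversely across $W$. Consequently (see Appendix \ref{appendix}),
\begin{equation}\label{eq_crossing}
\text{the $x$-coordinate of $h(x,0)$ changes sign at $x = a$.}
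\end{equation}

\section{A Nonautonomous Perturbation of the Surface}\label{section_perturbation}

From now on $G_{\e,t}$ is given by \eqref{eq_embedding}, with $\nu$ and $\psi$ as in Lemma \ref{lemma_bump}. Since $M$ is compact, these maps are embeddings for small $\e$. For $z = (q,v) \in TM$ and $r > 0$ we write $rz = (q,rv)$.

\subsection{The Equation for the Speed}

Differentiating \eqref{eq_embedding} gives
\[
g_\e(q,t)(v,v) = \|v\|^2 + 2 \e \cos t \; \psi(q) \, \kappa(q,v) + O(\e^2),
\]
and therefore
\begin{equation}\label{eq_expansion}
H_\e(q,p,t) = \tfrac12 \|p\|^2 - \e \cos t \; \psi(q) \, \kappa(q,p) + O(\e^2).
\end{equation}
The remainder is $\e^2$ times a quadratic form in $p$ that depends smoothly on $(q,t,\e)$ and vanishes for $q \notin K$. In particular, outside $K$ orbits are ordinary geodesics, with constant speed $J = \|p\|$.

Along any orbit $\frac{d}{dt} H_\e = \partial_t H_\e$, so the speed satisfies
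\begin{equation}\label{eq_speed}
\dot J = \e \, P_\e(q,p,t), \qquad \text{where} \quad P_\e = \e^{-1} \partial_t \sqrt{2 H_\e}.
\end{equation}
The function $P_\e$ is homogeneous of degree one in $p$. By \eqref{eq_expansion} it is smooth in $(q,p,t,\e)$ for $p \neq 0$, including at $\e = 0$, where
\begin{equation}\label{eq_P0}
P_0(q,p,t) = \sin t \; \psi(q) \, \kappa(q,p) / \|p\| .
\end{equation}
It follows that $|\dot J| \leq \mathrm{const} \cdot J$. Hence orbits exist for all time, and each $\phi_{\e,t}$ is a diffeomorphism of $TM$.

\subsection{One Passage Through the Bump}

It is convenient to use the reciprocal $u$ of the incoming speed as a parameter, because then all speeds $J \geq \frac12$ fit into the compact interval $0 \leq u \leq 2$.

\begin{lemma}\label{lemma_passage}
There are a rectangle $R = [a - \delta, a + \delta] \times [-\eta, \eta] \subset B$ with $\delta, \eta > 0$, and constants $C, \e_0 > 0$ with $4 C \e_0 \leq 1$, such that the following holds. Fix $0 < \e \leq \e_0$, $\sigma = \pm 1$ and $\theta \equiv \sigma \pi / 2 \pmod{2\pi}$. For $z = (x,y) \in R$ and $0 < u \leq 2$, the orbit that is at $u^{-1} z$ at time $\theta - uL$ arrives, at some time later than $\theta$, at a point $\bar J \bar z$ with $\bar z = (\bar x, \bar y) \in B$. Moreover:
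\begin{enumerate}[(i)]
\item $|J(t) - u^{-1}| \leq C \e$ throughout this passage;
\item $\sigma ( \bar J - u^{-1} ) \geq \e$;
\item $\bar x$ is a continuous function of $(x,y,u)$, which is positive on one of the two faces $\{ x = a \pm \delta \}$ and negative on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t = \theta + us$ and $v = up$. Since $H_\e$ is quadratic in $p$, the curve $(q(s),v(s))$ solves Hamilton's equations for $H_\e(q, v, \sigma \pi/2 + us)$, with value $z$ at $s = -L$. These equations depend smoothly on $(\e,u)$ and make sense for $u = 0$ as well.

For $(\e,z) = (0,z_-)$ the solution is $(\xi(s), \xi'(s))$, whatever the value of $u$. At $s = L'$ it crosses the hypersurface $\{ r z' : r > 0, \ z' \in \Sigma \}$ transversely, at the point $z_+$. So, for $(\e,z)$ near $(0,z_-)$ and all $u \in [0,2]$, the solution crosses this hypersurface at a parameter $\bar s$ near $L'$, at a positive multiple of a point $\bar z \in B$. Both $\bar s$ and $\bar z$ are continuous in $(\e,z,u)$, and $\bar z = h(z)$ when $\e = 0$.

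By \eqref{eq_speed} and homogeneity, for $u > 0$ the speed of the original orbit is
\[
J(\theta + us) = u^{-1} + \e \int_{-L}^{s} P_\e \left( q(r), v(r), \sigma \pi / 2 + ur \right) dr .
\]
The integrand is uniformly bounded for $-L \leq r \leq \bar s$, which gives (i). The integral up to $s = \bar s$ is continuous in $(\e,z,u)$. By \eqref{eq_P0} and Lemma \ref{lemma_bump}, at $(0,z_-,u)$ it equals $\sigma$ times
\[
\int_{-1/2}^{1/2} \cos(ur) \, w(r) \, dr \geq 2 \cos 1 > 1 .
\]
As $[0,2]$ is compact, (ii) holds for all $(\e,z)$ in a neighbourhood of $(0,z_-)$ that does not depend on $u$.

Finally, use \eqref{eq_crossing} to fix $\delta$ so small that this neighbourhood contains the segment $\{ \e = 0, \ |x - a| \leq \delta, \ y = 0 \}$, and that the $x$-coordinates of $h(a - \delta, 0)$ and $h(a + \delta, 0)$ are nonzero and of opposite signs. By continuity, and compactness of $[0,2]$ again, these signs persist for $|y| \leq \eta$ and $\e \leq \e_0$ once $\eta$ and $\e_0$ are small enough. This gives (iii).
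\end{proof}

\section{Construction of Diffusive and Oscillatory Trajectories}\label{section_trajectories}

Fix $0 < \e \leq \e_0$. The next lemma says that an orbit converging to $\gamma$ can be approximated by another such orbit, which first crosses the bump once more and gains or loses speed there as we choose.

\begin{lemma}\label{lemma_step}
Let $z \in W$, $J_* > \frac12$, $t_* \in \R$ and $\sigma = \pm 1$, and let $V$ be a neighbourhood of $J_* z$ in $TM$. Then some orbit lies in $V$ at time $t_*$, and at a time $\bar t > t_* + 1$ reaches a point $\bar J \bar z$ with $\bar z \in W$, in such a way that
\[
\sigma ( \bar J - J_* ) > \e / 2, \qquad |J(t) - J_*| < 2 C \e \quad \text{for } t_* \leq t \leq \bar t .
\]
\end{lemma}

\begin{proof}
Write $z = (0,y)$ and $I = [a - \delta, a + \delta]$. For $x \in I$ and large $n$ put
\[
z_n(x) = (\lambda^{-n} x, y).
\]
By \eqref{eq_linear}, the geodesic starting at $z_n(x)$ returns $n$ times to $B$ without meeting $K$. It then arrives at $(x, \mu^n y) \in R$, having covered the length
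\[
T_n(x) = \sum_{j=0}^{n-1} \tau \left( \lambda^{j-n} x, \mu^j y \right).
\]
The number of points $(\lambda^{j-n} x, \mu^j y)$ outside any given neighbourhood of $z_\gamma$ is bounded independently of $n$ and $x$. Hence $T_n(x) / n \to \ell$ uniformly on $I$.

Choose $\theta_n \equiv \sigma \pi / 2 \pmod{2\pi}$ within distance $\pi$ of $t_* + n \ell / J_*$, and define
\[
u_n(x) = \frac{\theta_n - t_*}{T_n(x) + L}.
\]
The functions $u_n$ are continuous and converge uniformly on $I$ to $1/J_* \in (0,2)$.

Consider the orbit that starts from $u_n(x)^{-1} z_n(x)$ at time $t_*$. It follows the geodesic above at constant speed, and so it is at $u_n(x)^{-1} (x, \mu^n y)$ at the time
\[
t_* + u_n(x) \, T_n(x) = \theta_n - u_n(x) \, L .
\]
Thus, for large $n$, Lemma \ref{lemma_passage} applies with $\theta = \theta_n$ to every $x \in I$. By part (iii), the continuous function
\[
x \longmapsto \bar x \left( x, \mu^n y, u_n(x) \right)
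\]
has opposite signs at the two ends of $I$. It therefore vanishes at some $x_n \in I$, which means that the corresponding orbit arrives at a point $\bar J \bar z$ with $\bar z \in W$.

As $n \to \infty$, the starting point $u_n(x_n)^{-1} z_n(x_n)$ of this orbit tends to $J_* z$, its starting speed tends to $J_*$, and its arrival time exceeds $\theta_n \to \infty$. By parts (i) and (ii) of Lemma \ref{lemma_passage}, the orbit has all the required properties when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
We construct by induction times $t_k$, speeds $J_k > \frac12$, open sets $V_k \subset TM$ and points $\zeta_k \in V_k$ such that $\phi_{\e,t_k}(\zeta_k)$ is $J_k$ times a point of $W$. To begin, let $t_0 = 0$, $J_0 = 1$ and $\zeta_0 = z_\gamma$. Let $V_0$ be an open neighbourhood of $\zeta_0$ on which $q \notin K$ and $1 - \e < \|p\| < 1 + \e$. Its closure is compact.

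At stage $k$, choose a sign $\sigma_k$, subject only to the rule that $\sigma_k = +1$ if $J_k < 1$. Apply Lemma \ref{lemma_step} with $t_* = t_k$, $J_* = J_k$, $\sigma = \sigma_k$ and $V = \phi_{\e,t_k}(V_k)$. Let $\zeta_{k+1} \in V_k$ be the position at time $0$ of the resulting orbit, and put $t_{k+1} = \bar t$ and $J_{k+1} = \bar J$. Then $t_{k+1} > t_k + 1$ and
\begin{equation}\label{eq_jump}
\e / 2 < \sigma_k (J_{k+1} - J_k) < 2 C \e \leq \tfrac12 ,
\end{equation}
so $J_{k+1} > \frac12$ by our rule. The orbit of $\zeta_{k+1}$ satisfies
\begin{equation}\label{eq_tracking}
|J(t) - J_k| < 2 C \e \qquad \text{for } t_k \leq t \leq t_{k+1}.
\end{equation}
This is an open condition on the initial point. It therefore holds throughout an open neighbourhood $V_{k+1}$ of $\zeta_{k+1}$, which we choose with $\overline{V_{k+1}} \subset V_k$. This completes the induction.

By compactness some point belongs to every $V_k$. Its initial speed is within $\e$ of $1$, and its orbit satisfies \eqref{eq_tracking} for all $k$. Since $t_k \to \infty$ and $H_\e = J^2 / 2$, it remains only to choose the signs.

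If $\sigma_k = +1$ for all $k$, then $J_k \geq 1 + k \e / 2$, and \eqref{eq_diffusive} follows.

Alternatively, for $m = 2, 3, \ldots$ in turn, take $\sigma_k = +1$ until $J_k > m$, and then $\sigma_k = -1$ until $J_k < 1$. By \eqref{eq_jump} each of these runs is finite. We obtain $\liminf J(t) \leq \frac32$ and $\limsup J(t) = \infty$, which gives \eqref{eq_oscillatory}.
\end{proof}

\begin{remark}
Transversality of the homoclinic orbit was used only to obtain \eqref{eq_crossing}. The theorem therefore also holds for a homoclinic tangency at which the unstable curve passes from one side of the stable curve to the other.
\end{remark}

\begin{remark}
In \cite{Clarke} the energy is written as $\frac12 g_\e(q,t)(p,p)$ with $p \in T_q M$. This agrees with \eqref{eq_ham} when $p$ there is read as the velocity. If it is read instead as the momentum for the fixed symplectic form on $TM$, then $A_\e$ takes the place of $A_\e^{-1}$ in \eqref{eq_ham}. Replacing $\e$ by $-\e$ in \eqref{eq_embedding} then restores \eqref{eq_expansion}, with a remainder of the same kind. The proof uses nothing else about $H_\e$, so it covers both readings.
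\end{remark}

\appendix

\section{Local Structure of a Hyperbolic Fixed Point}\label{appendix}

We used the following classical results; see \cite[Theorems 6.3.1 and 6.2.3]{KH}.

\begin{theorem*}
Let $f$ be a $C^\infty$ local diffeomorphism of a surface, with a fixed point at which its derivative has eigenvalues $\lambda, \mu$ satisfying $|\mu| < 1 < |\lambda|$.
\begin{enumerate}[(a)]
\item \emph{(Hartman--Grobman.)} There is a continuous chart $(x,y)$, centred at the fixed point, in which $f(x,y) = (\lambda x, \mu y)$.
\item \emph{(Stable manifold theorem.)} The local stable and unstable sets of the fixed point are smooth embedded curves.
\end{enumerate}
\end{theorem*}

In the chart of (a), the curves of (b) are $\{ x = 0 \}$ and $\{ y = 0 \}$ respectively. Any point of the stable curve has a small disc neighbourhood that the curve divides into two connected sides. The function $x$ has constant sign on each side, and both signs occur because $(x,y)$ is a chart. So $x$ changes sign along every smooth curve that crosses the stable curve transversely. This is how \eqref{eq_crossing} follows from the transversality hypothesis.

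\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold, Instability of dynamical systems with several degrees of freedom, \emph{Soviet Math. Dokl.} 5 (1964), 581--585.

\bibitem{BT}
S.~Bolotin and D.~Treschev, Unbounded growth of energy in nonautonomous Hamiltonian systems, \emph{Nonlinearity} 12 (1999), 365--388.

\bibitem{ClarkeGeneric}
A.~Clarke, Generic properties of geodesic flows on analytic hypersurfaces of Euclidean space, arXiv:1908.04662.

\bibitem{Clarke}
A.~Clarke, Geodesics with unbounded speed on fluctuating surfaces, \emph{Regul. Chaotic Dyn.} 29 (2024), 435--450; arXiv:2304.13566.

\bibitem{DLS00}
A.~Delshams, R.~de~la Llave and T.~M. Seara, A geometric approach to the existence of orbits with unbounded energy in generic periodic perturbations by a potential of generic geodesic flows of $\mathbb{T}^2$, \emph{Comm. Math. Phys.} 209 (2000), 353--392.

\bibitem{DLS08}
A.~Delshams, R.~de~la Llave and T.~M. Seara, Geometric properties of the scattering map of a normally hyperbolic invariant manifold, \emph{Adv. Math.} 217 (2008), 1096--1153.

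\bibitem{GT}
V.~Gelfreich and D.~Turaev, Unbounded energy growth in Hamiltonian systems with a slowly varying parameter, \emph{Comm. Math. Phys.} 283 (2008), 769--794.

\bibitem{GL06}
M.~Gidea and R.~de~la Llave, Topological methods in the instability problem of Hamiltonian systems, \emph{Discrete Contin. Dyn. Syst.} 14 (2006), 295--328.

\bibitem{GL17}
M.~Gidea and R.~de~la Llave, Perturbations of geodesic flows by recurrent dynamics, \emph{J. Eur. Math. Soc.} 19 (2017), 905--956.

\bibitem{GLS}
M.~Gidea, R.~de~la Llave and T.~M. Seara, A general mechanism of diffusion in Hamiltonian systems: qualitative results, \emph{Comm. Pure Appl. Math.} 73 (2020), 150--209.

\bibitem{GR}
M.~Gidea and C.~Robinson, Topologically crossing heteroclinic connections to invariant tori, \emph{J. Differential Equations} 193 (2003), 49--74.

\bibitem{KH}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

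\end{thebibliography}

\end{document}
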